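\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ind}[1]{\mathds{1}_{\{#1\}}}
\newcommand{\Ws}{\mathrm{W}}
\newcommand{\Neigh}{\mathcal{V}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\title[Chaoticity of rank-based diffusions at equilibrium]{A short proof of the chaoticity of rank-based interacting diffusions at equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Reygner proved that the stationary distribution of a centered system of rank-based diffusions is chaotic, by computing the Laplace transform of its two-particle marginal and finding its limit. We give a short proof of his theorem. The gaps between particles are independent exponential variables, so a mean and variance computation shows that each particle converges in probability. The stationary density is log-concave, so the Laplace transforms follow by dominated convergence. No estimate on the extreme ranks is needed. The argument covers any fixed number of particles and removes a restriction on the arguments of the Laplace transform.
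\end{abstract}

\maketitle

\section{Introduction}

\subsection{The particle system} Fix $\sigma \neq 0$ and a continuous function $b : [0,1] \to \R$, and put
\begin{equation*}
  B(u) := \int_0^u b(v)\dd v, \qquad b_n(k) := n\left(B\left(\frac{k}{n}\right) - B\left(\frac{k-1}{n}\right)\right), \quad 1 \leq k \leq n.
\end{equation*}
We consider $n \geq 2$ particles on the line, driven by independent Brownian motions $W_1, \ldots, W_n$, in which the particle of rank $k$ has drift $b_n(k)$:
\begin{equation*}
  \dd X^n_i(t) = b_n\Bigg(\sum_{j=1}^n \ind{X^n_j(t) \leq X^n_i(t)}\Bigg) \dd t + \sigma \dd W_i(t), \qquad 1 \leq i \leq n.
\end{equation*}
On bounded time intervals, the large $n$ behaviour of a particle is described by the nonlinear diffusion process
\begin{equation}\label{eq:NL}
  \dd X(t) = b(F_t(X(t))) \dd t + \sigma \dd W(t), \qquad F_t(x) = \Pr(X(t) \leq x),
\end{equation}
see~\cite{jm, jr13}. Reygner~\cite{rey15} proved the corresponding statement at equilibrium, with a view to large equity market models~\cite{jr15}. This note gives a simpler proof of his result, under his assumption:
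\begin{enumerate}[label=(E), ref=E]
  \item\label{ass:E} $b$ is decreasing on $[0,1]$ and $B(1)=0$.
\end{enumerate}
This assumption is in force throughout.

\subsection{The two stationary distributions}\label{ss:stat} Seen from its centre of mass, the particle system lives in $M_n := \{z \in \R^n : z_1 + \cdots + z_n = 0\}$. By~\cite[Theorem~8]{pp}, see also~\cite{jm}, this projected system has a unique stationary distribution $P^n_{\infty}$, whose density with respect to the Lebesgue measure $\dd z$ of $M_n$ is
\begin{equation}\label{eq:pn}
  p^n_{\infty}(z) := \frac{1}{\mathcal{Z}_n} \exp\left(\frac{2}{\sigma^2} \sum_{k=1}^n b_n(k) z_{(k)}\right).
\end{equation}
Here $z_{(1)} \leq \cdots \leq z_{(n)}$ are the coordinates of $z$ in increasing order, and $\mathcal{Z}_n$ is a normalising constant.

We turn to the limit. By~\eqref{ass:E}, we have $b(0) > 0 > b(1)$, and $B$ is strictly concave with $B(0)=B(1)=0$, hence positive on $(0,1)$. Moreover,
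\begin{equation}\label{eq:B}
  B(v) \sim b(0)v \quad \text{as $v \downarrow 0$}, \qquad B(v) \sim -b(1)(1-v) \quad \text{as $v \uparrow 1$}.
\end{equation}
The functions
\begin{equation*}
  g(v) := \frac{\sigma^2 v}{2B(v)}, \qquad h(v) := \frac{\sigma^2 (1-v)}{2B(v)}
\end{equation*}
therefore extend continuously to $[0,1)$ and $(0,1]$ respectively, and we may set
\begin{equation*}
  \Phi(u) := \int_0^u g(v)\dd v - \int_u^1 h(v)\dd v, \qquad u \in (0,1).
\end{equation*}
Since $\Phi' = \sigma^2/(2B)$, integrating the equivalents given by~\eqref{eq:B} yields
\begin{equation}\label{eq:Phi}
  \Phi(u) \sim \frac{\sigma^2}{2b(0)} \log u \quad \text{as $u \downarrow 0$}, \qquad \Phi(u) \sim \frac{\sigma^2}{2b(1)} \log (1-u) \quad \text{as $u \uparrow 1$}.
\end{equation}
Thus $\Phi$ is an increasing bijection from $(0,1)$ to $\R$. Let $P_{\infty}$ be the law with distribution function $\Phi^{-1}$, that is, the law of $\Phi(U)$ for $U$ uniform on $(0,1)$. It is the only centered stationary distribution of~\eqref{eq:NL}, see~\cite[Proposition~4.1]{jr13} and~\cite{rey15}.

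The results just quoted explain why $P^n_{\infty}$ and $P_{\infty}$ are of interest. The proofs below use only the formulas defining these two measures.

\subsection{Main results and outline} For $m \leq n$, let $P^{m,n}_{\infty}$ be the law of $(z_1, \ldots, z_m)$ under $P^n_{\infty}$. We study the Laplace transforms
\begin{equation*}
  L^{m,n}_{\infty}(r_1, \ldots, r_m) := \int_{M_n} e^{r_1z_1 + \cdots + r_mz_m} p^n_{\infty}(z)\dd z, \qquad L_{\infty}(r) := \int_{\R} e^{rx} P_{\infty}(\dd x),
\end{equation*}
with arguments in the interval
\begin{equation*}
  \Neigh := \left(-2b(0)/\sigma^2, -2b(1)/\sigma^2\right).
\end{equation*}

\begin{theo}\label{theo:main}
  The following statements hold under Assumption~\eqref{ass:E}.
  \begin{enumerate}[label=(\roman*), ref=\roman*]
    \item\label{it:1} If $r \in \Neigh$, then $L_{\infty}(r) = \int_0^1 e^{r\Phi(u)}\dd u < +\infty$.
    \item\label{it:2} If $s,t \in \Neigh$, then there is $n_0 \geq 2$ such that, for $n \geq n_0$, $L^{2,n}_{\infty}(s,t)$ is finite and
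    \begin{equation}\label{eq:L2}
      L^{2,n}_{\infty}(s,t) = \frac{1}{n(n-1)} \sum_{i \neq j} J^n_{i,j}(s,t),
    \end{equation}
    where, for $1 \leq i < j \leq n$,
    \begin{equation*}
      J^n_{i,j}(s,t) := \prod_{k=1}^{i-1} \frac{1}{1 - \frac{s+t}{n} g(\frac{k}{n})} \prod_{k=i}^{j-1} \frac{1}{1 - \frac{t}{n} g(\frac{k}{n}) + \frac{s}{n} h(\frac{k}{n})} \prod_{k=j}^{n-1} \frac{1}{1 + \frac{s+t}{n} h(\frac{k}{n})},
    \end{equation*}
    and $J^n_{i,j}(s,t) := J^n_{j,i}(t,s)$ for $i > j$. All the denominators are positive.
    \item\label{it:3} If $m \geq 1$ and $r_1, \ldots, r_m \in \Neigh$, then
    \begin{equation*}
      \lim_{n \to +\infty} L^{m,n}_{\infty}(r_1, \ldots, r_m) = L_{\infty}(r_1) \cdots L_{\infty}(r_m).
    \end{equation*}
  \end{enumerate}
\end{theo}

The main theorem of~\cite{rey15} is Theorem~\ref{theo:main} with $m=2$ and with the additional condition that the sum of the two arguments lies in $\Neigh$. We also recover its corollary. Recall that $\Ws_q(\mu,\nu)$ is the infimum of $\Exp[|X-Y|^q]^{1/q}$ over all couplings $(X,Y)$ of $\mu$ and $\nu$.

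\begin{cor}\label{cor:main}
  For every $m \geq 1$, the marginal $P^{m,n}_{\infty}$ converges to $P_{\infty}^{\otimes m}$ weakly, and in the Wasserstein distance $\Ws_q$ for every $q \in [1,+\infty)$. In particular, the sequence $(P^n_{\infty})$ is $P_{\infty}$-chaotic in the sense of~\cite{sznitman}.
\end{cor}

The difficulty in Theorem~\ref{theo:main} comes from the ranks near $1$ and $n$, where $h$ and $g$ blow up. In~\cite{rey15}, the denominators in~\eqref{eq:L2} are first bounded away from zero. The logarithms of the products are then expanded, boundary and central ranks are estimated separately, and two further estimates compare $L^{2,n}_{\infty}$ with a product of one-particle transforms. We argue in the opposite order. We first prove convergence in probability, for which the extreme ranks are irrelevant. We then observe that $p^n_{\infty}$ is log-concave. A log-concave tail is controlled by its values at two points, so convergence in law already provides the domination needed for~\eqref{it:3}. The positivity of the denominators in~\eqref{it:2} comes last, as a consequence.

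The ingredients have the following origins. The independence of the gaps is due to Pal and Pitman~\cite{pp}. Shkolnikov~\cite[Proposition~3.1]{shk} used it to find the limits of the quantiles, for affine coefficients and a system centered at its median particle; Lemma~\ref{lem:proba} follows the same idea. That weak convergence of log-concave laws entails convergence of Laplace transforms was proved by Schuhmacher, H\"usler and D\"umbgen~\cite{shd}, see also Cule and Samworth~\cite{cs}. We need only a one-dimensional form of this principle, which we prove directly in Lemma~\ref{lem:dom}. Our contribution is to bring it to bear on $P^n_{\infty}$, where it replaces all the estimates listed above. A different approach to the large $n$ limit of $P^n_{\infty}$ is the large deviation principle of~\cite{rey18}. It concerns the empirical measure modulo translations in the weak topology, which does not control exponential moments.

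Section~\ref{s:Laplace} proves~\eqref{it:1}, and proves~\eqref{eq:L2} whenever its left-hand side is finite. Section~\ref{s:cv} proves~\eqref{it:3}, and with it this finiteness. Corollary~\ref{cor:main} is deduced in Appendix~\ref{s:cor}. Our only outside tool is Pr\'ekopa's theorem on marginals, whose short classical proof is recalled in Appendix~\ref{s:prekopa}.

\subsection{Notations} We let $E_1, E_2, \ldots$ be exponential variables of mean $1$ and $U_1, U_2, \ldots$ be uniform variables on $(0,1)$, all independent. A function $f \geq 0$ is \emph{log-concave} if $f((1-\lambda)x + \lambda y) \geq f(x)^{1-\lambda}f(y)^{\lambda}$ for all $x,y$ and all $\lambda \in (0,1)$.

\section{Computing the Laplace transforms}\label{s:Laplace}

\subsection{The limit distribution} Since $\Phi(U_1)$ has law $P_{\infty}$, we have $L_{\infty}(r) = \int_0^1 e^{r\Phi(u)}\dd u$. By~\eqref{eq:Phi}, the integrand is $u^{r\sigma^2/(2b(0)) + o(1)}$ near $0$ and $(1-u)^{r\sigma^2/(2b(1)) + o(1)}$ near $1$. For $r \in \Neigh$, both $r\sigma^2/(2b(0))$ and $r\sigma^2/(2b(1))$ exceed $-1$. This proves the point~\eqref{it:1} of Theorem~\ref{theo:main}.

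\subsection{A representation of the particles} For $1 \leq i, l \leq n$, define
\begin{equation}\label{eq:Y}
  Y^n_i := \frac{1}{n}\sum_{k=1}^{i-1} g\left(\frac{k}{n}\right) E_k - \frac{1}{n}\sum_{k=i}^{n-1} h\left(\frac{k}{n}\right) E_k
\end{equation}
and
\begin{equation*}
  R^n_l := \sum_{j=1}^n \ind{U_j \leq U_l}, \qquad \zeta^n_l := Y^n_{R^n_l}.
\end{equation*}

\begin{lem}\label{lem:rep}
  The vector $(\zeta^n_1, \ldots, \zeta^n_n)$ has law $P^n_{\infty}$.
\end{lem}
\begin{proof}
  The gaps $y_k := z_{k+1}-z_k$, $1 \leq k \leq n-1$, are linear coordinates on $M_n$, with
  \begin{equation}\label{eq:inv}
    z_i = \sum_{k=1}^{i-1} \frac{k}{n} y_k - \sum_{k=i}^{n-1} \left(1-\frac{k}{n}\right) y_k.
  \end{equation}
  Indeed, the vector on the right has gaps $y_k$ and its coordinates add up to zero. In these coordinates the set $\{z_1 \leq \cdots \leq z_n\}$ is $[0,+\infty)^{n-1}$. As $B(0)=B(1)=0$, summation by parts gives
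  \begin{equation*}
    \sum_{k=1}^n b_n(k) z_k = -\sum_{k=1}^{n-1} nB\left(\frac{k}{n}\right) y_k.
  \end{equation*}
  Hence, under the symmetric density~\eqref{eq:pn}, the gaps of the ordered vector are independent and exponential, with means $\sigma^2/(2nB(k/n))$. By~\eqref{eq:inv}, the ordered vector has the law of $(Y^n_1, \ldots, Y^n_n)$. Finally, a symmetric random vector is distributed as its ordered version shuffled by an independent uniform permutation, and $(R^n_1, \ldots, R^n_n)$ is such a permutation.
\end{proof}

\subsection{The product formula}\label{ss:product} Suppose that $L^{2,n}_{\infty}(s,t) < +\infty$. By Lemma~\ref{lem:rep},
\begin{equation*}
  L^{2,n}_{\infty}(s,t) = \frac{1}{n(n-1)} \sum_{i \neq j} \Exp\left[e^{sY^n_i + tY^n_j}\right],
\end{equation*}
so every term of the sum is finite. For $i<j$, we read from~\eqref{eq:Y} that $sY^n_i + tY^n_j = \sum_{k=1}^{n-1} c_k E_k$, where
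\begin{equation*}
  nc_k = \begin{cases}
    (s+t)g(k/n) & \text{if $k < i$,}\\
    tg(k/n) - sh(k/n) & \text{if $i \leq k < j$,}\\
    -(s+t)h(k/n) & \text{if $k \geq j$.}
  \end{cases}
\end{equation*}
Now $\Exp[e^{cE_k}]$ equals $1/(1-c)$ if $c<1$ and $+\infty$ otherwise. By independence, all the $c_k$ are therefore less than $1$, and $\Exp[e^{sY^n_i + tY^n_j}] = \prod_k (1-c_k)^{-1} = J^n_{i,j}(s,t)$. For $i>j$, exchange $(i,s)$ and $(j,t)$. Thus~\eqref{eq:L2} holds, with positive denominators, whenever $L^{2,n}_{\infty}(s,t)$ is finite.

\section{Passing to the limit}\label{s:cv}

\subsection{Convergence in probability} Each particle converges to the quantile of $P_{\infty}$ designated by its asymptotic rank.

\begin{lem}\label{lem:proba}
  For every $l \geq 1$, $\zeta^n_l$ converges to $\Phi(U_l)$ in probability.
\end{lem}
\begin{proof}
  Take integers $i_n$ with $i_n/n \to u \in (0,1)$, and $\delta>0$ with $\delta < u < 1-\delta$. For large $n$, the expression~\eqref{eq:Y} of $Y^n_{i_n}$ involves only values of $g$ on $[0,1-\delta]$ and of $h$ on $[\delta,1]$. On these intervals the two functions are continuous, and bounded by some $C$. So $\Exp[Y^n_{i_n}]$, a difference of two Riemann sums, tends to $\Phi(u)$, while $\operatorname{Var}(Y^n_{i_n}) \leq C^2/n$. Hence $Y^n_{i_n} \to \Phi(u)$ in probability.

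  By the law of large numbers, $R^n_l/n \to U_l$ almost surely. Since the $E_k$ are independent of the $U_j$, we get $\Pr(|\zeta^n_l - \Phi(U_l)| > \epsilon \mid U_1, U_2, \ldots) \to 0$ almost surely for every $\epsilon>0$, and it remains to take expectations.
\end{proof}

\subsection{Log-concave tails} The next lemma turns convergence in law into convergence of exponential moments.

\begin{lem}\label{lem:dom}
  Let $S_n$ converge in law to a real random variable $S$ with $\Exp[e^S] < +\infty$. If $x \mapsto \Pr(S_n > x)$ is log-concave for each $n$, then $\Exp[e^{S_n}] \to \Exp[e^S]$.
\end{lem}
\begin{proof}
  Let $\psi_n(x) := e^x\Pr(S_n > x)$ and $\psi(x) := e^x\Pr(S > x)$. Their integrals over $\R$ are $\Exp[e^{S_n}]$ and $\Exp[e^S]$, and $\psi_n \to \psi$ outside a countable set $D$. Pick $x_0 \notin D$ with $\psi(x_0) > 0$. As $\psi$ is integrable, there is $x_1 > x_0$, not in $D$, with $\psi(x_1) < \psi(x_0)/2$. For all large $n$ we then have $\psi_n(x_1) < \psi_n(x_0)/2$, and the log-concavity of $\psi_n$ gives
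  \begin{equation*}
    \psi_n(x) \leq \psi_n(x_0) \left(\frac{\psi_n(x_1)}{\psi_n(x_0)}\right)^{\frac{x-x_0}{x_1-x_0}} \leq e^{x_0}\, 2^{-\frac{x-x_0}{x_1-x_0}} \qquad \text{for $x > x_1$.}
  \end{equation*}
  For $x \leq x_1$ we have $\psi_n(x) \leq e^x$. The dominated convergence theorem applies.
\end{proof}

Its hypothesis will be checked with Pr\'ekopa's theorem~\cite{prekopa}.

\begin{prop}\label{prop:prekopa}
  Let $f : \R^p \times \R^d \to [0,+\infty)$ be Borel and log-concave, and suppose that $F(x) := \int_{\R^d} f(x,z)\dd z$ is finite for all $x$. Then $F$ is log-concave.
\end{prop}

\subsection{End of the proof of Theorem~\ref{theo:main}} Fix $r_1, \ldots, r_m \in \Neigh$. For $n \geq m$, set
\begin{equation*}
  S_n := r_1\zeta^n_1 + \cdots + r_m\zeta^n_m, \qquad S := r_1\Phi(U_1) + \cdots + r_m\Phi(U_m).
\end{equation*}
Then $\Exp[e^{S_n}] = L^{m,n}_{\infty}(r_1, \ldots, r_m)$ by Lemma~\ref{lem:rep}, $S_n \to S$ in probability by Lemma~\ref{lem:proba}, and $\Exp[e^S] = L_{\infty}(r_1) \cdots L_{\infty}(r_m)$ is finite by~\eqref{it:1}.

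Since $b_n(1) \geq \cdots \geq b_n(n)$, the rearrangement inequality gives
\begin{equation*}
  \sum_{k=1}^n b_n(k) z_{(k)} = \min_{\pi} \sum_{k=1}^n b_n(k) z_{\pi(k)},
\end{equation*}
where $\pi$ runs over the permutations of $\{1, \ldots, n\}$. A minimum of linear functions is concave, so $p^n_{\infty}$ is log-concave. The integrand in
\begin{equation*}
  \Pr(S_n > x) = \int_{M_n} \ind{r_1z_1 + \cdots + r_mz_m > x}\, p^n_{\infty}(z)\dd z
\end{equation*}
is thus log-concave in $(x,z) \in \R \times M_n$, being the product of $p^n_{\infty}$ and the indicator function of a convex set. By Proposition~\ref{prop:prekopa}, $x \mapsto \Pr(S_n > x)$ is log-concave, and Lemma~\ref{lem:dom} yields~\eqref{it:3}.

In particular, for $s,t \in \Neigh$, $L^{2,n}_{\infty}(s,t)$ has a finite limit, so it is finite for all large $n$. Together with Subsection~\ref{ss:product}, this proves~\eqref{it:2}. \qed

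\appendix

\section{Proof of Corollary~\ref{cor:main}}\label{s:cor}

The vectors $(\zeta^n_1, \ldots, \zeta^n_m)$ and $(\Phi(U_1), \ldots, \Phi(U_m))$ form a coupling of $P^{m,n}_{\infty}$ and $P_{\infty}^{\otimes m}$, so Lemma~\ref{lem:proba} gives the weak convergence. Choose $\rho > 0$ with $\pm\rho \in \Neigh$. By Theorem~\ref{theo:main}, $\Exp[e^{\rho|\Phi(U_l)|}]$ is finite, and
\begin{equation*}
  \Exp\left[e^{\rho|\zeta^n_l|}\right] \leq L^{1,n}_{\infty}(\rho) + L^{1,n}_{\infty}(-\rho)
\end{equation*}
is bounded for large $n$. So $\zeta^n_l - \Phi(U_l)$ is bounded in $L^{2q}$ for large $n$. It tends to $0$ in probability, hence in $L^q$, and $\Ws_q(P^{m,n}_{\infty}, P_{\infty}^{\otimes m}) \to 0$. \qed

\section{Proof of Proposition~\ref{prop:prekopa}}\label{s:prekopa}

This is the classical level set argument, see for instance~\cite{bl}. Replacing $f$ with the log-concave function $\min\{f,N\}\ind{z \in [-N,N]^d}$ and letting $N \to +\infty$, we may assume that $f$ is bounded and vanishes for $z$ outside a cube. Integrating one coordinate at a time, we may also assume that $d=1$.

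Fix $\lambda \in (0,1)$ and $x_0, x_1$ with $F(x_0)F(x_1) > 0$. Put $x_{\lambda} := (1-\lambda)x_0 + \lambda x_1$, $K_0 := \sup f(x_0,\cdot)$, $K_1 := \sup f(x_1,\cdot)$ and $K_{\lambda} := K_0^{1-\lambda}K_1^{\lambda}$. For $\tau \in (0,1)$ and $\theta \in \{0,\lambda,1\}$, the set $A_{\theta} := \{z : f(x_{\theta},z) > \tau K_{\theta}\}$ is a bounded interval. The intervals $A_0$ and $A_1$ are nonempty, and $A_{\lambda} \supset (1-\lambda)A_0 + \lambda A_1$ by log-concavity. Their lengths therefore satisfy $|A_{\lambda}| \geq (1-\lambda)|A_0| + \lambda|A_1|$. Integrating over $\tau \in (0,1)$, we obtain
\begin{equation*}
  \frac{F(x_{\lambda})}{K_{\lambda}} \geq (1-\lambda)\frac{F(x_0)}{K_0} + \lambda\frac{F(x_1)}{K_1} \geq \frac{F(x_0)^{1-\lambda}F(x_1)^{\lambda}}{K_{\lambda}},
\end{equation*}
where the last step is the arithmetic-geometric mean inequality. \qed

\begin{thebibliography}{99}

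\bibitem{bl} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22:366--389, 1976.

\bibitem{cs} M.~Cule and R.~Samworth. Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electron. J. Stat.} 4:254--270, 2010. arXiv:0908.4400.

\bibitem{jm} B.~Jourdain and F.~Malrieu. Propagation of chaos and Poincar\'e inequalities for a system of particles interacting through their CDF. \emph{Ann. Appl. Probab.} 18:1706--1736, 2008. arXiv:math/0701879.

\bibitem{jr13} B.~Jourdain and J.~Reygner. Propagation of chaos for rank-based interacting diffusions and long time behaviour of a scalar quasilinear parabolic equation. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1:455--506, 2013. arXiv:1211.4818.

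\bibitem{jr15} B.~Jourdain and J.~Reygner. Capital distribution and portfolio performance in the mean-field Atlas model. \emph{Ann. Finance} 11:151--198, 2015.

\bibitem{pp} S.~Pal and J.~Pitman. One-dimensional Brownian particle systems with rank-dependent drifts. \emph{Ann. Appl. Probab.} 18:2179--2207, 2008. arXiv:0704.0957.

\bibitem{prekopa} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34:335--343, 1973.

\bibitem{rey15} J.~Reygner. Chaoticity of the stationary distribution of rank-based interacting diffusions. \emph{Electron. Commun. Probab.} 20(60):1--20, 2015. arXiv:1408.4103.

\bibitem{rey18} J.~Reygner. Equilibrium large deviations for mean-field systems with translation invariance. \emph{Ann. Appl. Probab.} 28:2922--2965, 2018. arXiv:1706.08780.

\bibitem{shd} D.~Schuhmacher, A.~H\"usler and L.~D\"umbgen. Multivariate log-concave distributions as a nearly parametric model. \emph{Stat. Risk Model.} 28:277--295, 2011. arXiv:0907.0250.

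\bibitem{shk} M.~Shkolnikov. Large systems of diffusions interacting through their ranks. \emph{Stochastic Process. Appl.} 122:1730--1747, 2012. arXiv:1008.4611.

\bibitem{sznitman} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX---1989}, Lecture Notes in Math. 1464, pages 165--251. Springer, 1991.

\end{thebibliography}

\end{document}
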